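\documentclass[12pt]{amsart}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{theos}{Theorem}
\newtheorem*{cors}{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\bG{\mathbf G}
\def\bB{\mathbf B}
\def\bC{\mathbf C}
\def\bM{\mathbf M}
\def\bS{\mathbf S}
\def\bT{\mathbf T}
\def\bU{\mathbf U}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\fu{\mathfrak u}
\def\rA{\mathrm A}
\def\rB{\mathrm B}
\def\rC{\mathrm C}
\def\rD{\mathrm D}
\def\rE{\mathrm E}
\def\rF{\mathrm F}
\def\rG{\mathrm G}
\def\tB{\widetilde B}
\def\tG{\widetilde G}
\def\tT{\widetilde T}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
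\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\title[On Evseev's refinement of the McKay conjecture]{On Evseev's refinement of the McKay conjecture in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification}. Primary 20C33, 20C15; Secondary 20G40.\\
\emph{Key words and phrases}: McKay conjecture, induction and restriction, Sylow subgroups, bad primes.}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group of Lie type in characteristic $p$ which comes from a simple simply connected algebraic group, and let $U$ be a Sylow $p$-subgroup of $G$. We first study restriction from $G$ to $N_G(U)$, by inducing alternating sums of linear characters of $U$ to $G$. We then control the characters induced from the non-linear characters of $U$, which behave quite differently at bad primes. This proves Evseev's induction--restriction refinement of the McKay conjecture for $G$ and $p$, leaving aside five small groups. When $p$ is good, we show that the strong form of Evseev's property holds exactly when $G$ is not a unitary group of odd dimension.
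\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a finite group, $P$ a Sylow $p$-subgroup of $X$, and $N=N_X(P)$. The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, says that $X$ and $N$ have equally many irreducible characters of degree prime to $p$. One would like to see this equality reflected in induction and restriction, and Evseev \cite{Evs13} proposed a precise way to do so.

For $Y\in\{X,N\}$, let $\cC(Y)$ be the group of virtual characters of $Y$, and let $\cC^p(Y)$ be spanned by the irreducible characters of degree divisible by $p$. Let $\cI(Y)$ be spanned by the characters induced from subgroups $K\le Y$ such that $K\cap P$ is a Sylow $p$-subgroup of $K$ and lies in ${}^xP$ for some $x\in X\setminus N$. Put $\cJ(Y)=\cC^p(Y)+\cI(Y)$. Evseev's conjecture \cite[Conjecture 1.6]{Evs13} consists of three statements.

\smallskip
\textbf{(pRes-Syl)} $\Res^X_N\cC^p(X)\subseteq\cJ(N)$.

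\textbf{(pInd-Syl)} $\Ind_N^X\cC^p(N)\subseteq\cJ(X)$.

\textbf{(WIRC-Syl)} There is a bijection $\chi\mapsto\chi^*$ from $\Irr_{p'}(X)$ to $\Irr_{p'}(N)$ such that $\Res^X_N\chi\equiv\pm\chi^*$ modulo $\cJ(N)$ for all $\chi$.
\smallskip

\noindent
The stronger property \textbf{(IRC-Syl)} asks for the last congruence modulo $\cI(N)$. It does not always hold, and Evseev raised the problem of deciding when it does. We refer to \cite[Section 5]{Mor26} for a recent discussion.

The groups of Lie type in characteristic $p$ are a basic test case. Here the McKay conjecture and its equivariant versions go back to \cite{GLL76, Mas10, Spa12}. Evseev \cite[Theorems 5.1 and 5.2]{Evs13} proved all four properties when the algebraic group is simple, split and not of type $\rD_{2l}$, and $p$ is good. He obtained (pRes-Syl) and (WIRC-Syl) in further cases, which exclude the non-simply-laced groups over $\F_2$. For trivial intersection Sylow subgroups there is also the work of Eaton \cite{Eat08}. To our knowledge, (pInd-Syl) was not known in general for twisted groups or for bad primes.

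Our main result removes the restrictions on the type, the twist and the prime.

\begin{theos}
Let $\bG$ be a simple simply connected algebraic group over $\overline\F_p$, let $F$ be a Steinberg endomorphism of $\bG$, and let $G=\bG^F$. Assume that $G$ is not one of the five groups ${}^2\rB_2(2)$, $\rG_2(2)$, ${}^2\rG_2(3)$, $\rG_2(3)$, ${}^2\rF_4(2)$. Then {\rm(pRes-Syl)}, {\rm(pInd-Syl)} and {\rm(WIRC-Syl)} hold at the prime $p$ for $G$ and for all its quotients by central subgroups.
\end{theos}

Let $U$ be a Sylow $p$-subgroup of $G$ and $B=N_G(U)$. The two statements on restriction only involve the linear characters of $U$, and follow from a comparison of norms. The difficulty lies in (pInd-Syl), which concerns the non-linear ones. At good primes we show that $\cC^p(B)\subseteq\cI(B)$, except for the unitary groups of odd dimension. At bad primes this inclusion can fail: in type $\rD_4$ over $\F_q$ with $q$ even, $U$ has characters of degree $q^3/2$ which do not vanish on regular unipotent elements \cite{HLM11, LM15}. The point of our argument is that such characters need not be classified. Once induced to $G$, they can be handled by Deligne--Lusztig theory.

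The analysis at good primes also answers Evseev's problem for these groups.

\begin{cors}
Let $G$ be as in the theorem, and assume that $p$ is good for $\bG$. Then {\rm(IRC-Syl)} holds for $G$ and $p$ if and only if $G$ is not $\SU_{2n+1}(q)$ for any $n\ge1$.
\end{cors}

We make no claim on the five excluded groups, of which only $\rG_2(3)$ is simple, nor on their derived subgroups. We also do not decide (IRC-Syl) at bad primes. The example above shows that this needs more than the method of Section \ref{sec:good}.

The paper is organised in the following way. Section \ref{sec:preli} fixes the notation and collects some congruences modulo $\cI(B)$. In Section \ref{sec:res} we prove (pRes-Syl) and (WIRC-Syl). Section \ref{sec:good} deals with the non-linear characters of $U$ at good primes and contains the proof of the corollary. In Section \ref{sec:bad} we prove (pInd-Syl) at bad primes.

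\section{Preliminaries}\label{sec:preli}

We write $f_K$ for the restriction of a class function $f$ to a subgroup $K$, and $K_\eta$ for the stabiliser in $K$ of a character $\eta$. Our references for finite reductive groups are \cite{Car, DM, Bon06}.

Let $G$ be as in the theorem. We fix an $F$-stable Borel subgroup $\bB=\bT\bU$, with fixed points $B=TU$, and we put $Z=Z(G)$. Let $I$ be the set of $F$-orbits on the simple roots. For $J\subseteq I$, let $P_J$ and $L_J$ be the standard parabolic and Levi subgroups of $G$. For $i\in I$ we put
$$X_i=U\cap L_{\{i\}},\qquad U_i=O_p(P_{\{i\}}),\qquad U^*=\bigcap_{i\in I}U_i.$$
Then $U=U_i\rtimes X_i$ and $U/U^*\cong\prod_iX_i$. The groups $X_i$ are abelian unless $G$ is $\SU_{2n+1}(q)$ or a Suzuki or Ree group. We let $G\le\tG$ come from a regular embedding, with $\tG=G$ if $Z(\bG)=1$, and we write $\tB=\tT U$. The same notation is used for Levi subgroups of $G$ and for $\tG$.

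We call $G$ \emph{generic} if it is not of type $\rB_n$, $\rC_n$ ($n\ge2$) or $\rF_4$ over $\F_2$. We need the following known facts.

\begin{itemize}
\item[(A)] Induction and restriction map $\cI(B)$ and $\cI(G)$ into each other, and give mutually inverse isomorphisms between $\cC(B)/\cI(B)$ and $\cC(G)/\cI(G)$ \cite[Theorem 1.4]{Evs13}.
\item[(B)] There is a $\tT$-equivariant bijection $\Irr_{p'}(G)\to\Irr_{p'}(B)$ which preserves central characters on $Z$ \cite[Theorem B]{CS}; see also \cite{Mas10, Spa12}.
\item[(C)] If $G$ is generic, then $U/U'=\prod_iX_i/X_i'$ \cite{How74}. Each $X_i/X_i'$ is the additive group of a field $\F_{q_i}$, and $\tT/Z(\tG)\cong\prod_i\F_{q_i}^\times$ acts by multiplication.
\item[(D)] If $G$ is generic, then the irreducible characters of $p'$-degree of $G$ and of its Levi subgroups are exactly the semisimple characters. This follows from Jordan decomposition and \cite[Theorem 6.8]{Mal07}.
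\end{itemize}

The sign $\equiv$ without further mention denotes congruence modulo $\cI(B)$ or $\cI(G)$. By (A), two virtual characters of $G$ are congruent if and only if their restrictions to $B$ are.

\begin{lem}\label{lem:basic}
Let $L=L_J$. We view characters of $L$ as characters of $P_J$ by inflation.
\begin{itemize}
\item[(i)] $\cI(B)$ is spanned by the characters induced from subgroups $K\le B$ with $K\cap U\le U_i$ for some $i$. It is also spanned by those induced from the groups $TU_i$.
\item[(ii)] For $\lambda\in\cC(L)$ we have $(R_L^G\lambda)_B\equiv\lambda_B$. In particular $R_L^G\,\cI(L)\subseteq\cI(G)$.
\item[(iii)] If $G$ is generic, then $R_L^G\,\cJ(L)\subseteq\cJ(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $s_i$ be the simple reflection attached to $i$. Then $U_i=U\cap{}^{s_i}U$, and $U\cap{}^wU\le U_i$ whenever $s_iw<w$. So the first claim of (i) follows from the Bruhat decomposition. The second follows from the Schur--Zassenhaus theorem in $B/U_i$.

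If $w\ne1$ is minimal in $wW_J$ and $s_iw<w$, then $U\cap{}^wP_J\le U_i$. The Mackey formula now gives (ii).

For (iii), recall that the semisimple characters are, up to sign, the Alvis--Curtis duals of the constituents of the Gelfand--Graev characters. Harish-Chandra restriction sends Gelfand--Graev characters to Gelfand--Graev characters. Hence if $\lambda\in\Irr(L)$ occurs in no Gelfand--Graev character, neither does any constituent of $R_L^G\lambda$. Duality commutes with $R_L^G$, so (D) gives $R_L^G\,\cC^p(L)\subseteq\cC^p(G)$.
\end{proof}

In particular, the elements of $\cI(B)$ vanish on $U\setminus\bigcup_iU_i$, and the elements of $\cJ(B)$ have degree divisible by $p$.

\begin{lem}\label{lem:vanish}
Assume that $G\ne\SU_{2n+1}(q)$. Let $\cT=Z$, unless $G={}^2\rG_2(q)$, in which case we let $\cT$ be the subgroup of order $2$ of $T$. If $f\in\cC(B)$ vanishes on $tC_U(t)$ for all $t\in\cT$, then $f\equiv0$.
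\end{lem}

\begin{proof}
By Brauer's induction theorem, $f$ is a sum of terms $\Ind_E^B(f_E\theta)$, where $E=E_p\times E_{p'}$ is elementary and $\theta\in\cC(E)$. We may assume that $E_{p'}\le T$. If $E_p$ lies in some $U_i$, then the term lies in $\cI(B)$.

Otherwise each $t\in E_{p'}$ has a non-trivial fixed point on every $X_i$. If $X_i$ is abelian or a Suzuki $2$-group, this forces $t$ to centralise $X_i$. So $t\in Z$ if $G\neq{}^2\rG_2(q)$. In ${}^2\rG_2(q)$ it forces $t^2=1$ \cite{War66}. Thus $E_{p'}\le\cT$ and $f_E=0$.
\end{proof}

\begin{lem}\label{lem:trans}
Let $Y$ be a $T$-stable abelian subgroup of $X_i$, and $K=U_iY$. Let $S\le T$ be transitive on the non-trivial characters of $Y$, and let $\beta$ be one of these, viewed as a character of $S_\beta K$ which is trivial on $S_\beta U_i$. Then for every $\vartheta\in\cC(SK)$ we have
$$\Ind_{S_\beta K}^B(\vartheta\beta)\equiv-\Ind_{SK}^B\vartheta.$$
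In particular, suppose that $X_i$ is abelian, that $\varphi\in\Irr(U)$ is trivial on $X_i$, and that $T_\varphi$ is transitive on $\Irr(X_i)\setminus\{1\}$. Then every irreducible character of $B$ above $\varphi\beta$ is congruent to minus an irreducible character above $\varphi$.
\end{lem}

\begin{proof}
We have $\Ind_{SU_i}^{SK}1=1+\Ind_{S_\beta K}^{SK}\beta$. We multiply by $\vartheta$ and induce to $B$. The left hand side then lies in $\cI(B)$.

For the last claim take $Y=X_i$ and $S=T_\varphi$. Then $T_{\varphi\beta}=S_\beta$. As $T$ is an abelian $p'$-group, every character of $B$ above $\varphi\beta$ that is irreducible has the form $\Ind_{S_\beta U}^B(\vartheta\beta)$, for an extension $\vartheta$ of $\varphi$ to $SU$.
\end{proof}

\section{Restriction from $G$ to $B$}\label{sec:res}

We first give coordinates on $\cC(B)/\cJ(B)$. The group $H=\tT/TZ(\tG)$ acts on $\Irr(G)$ and on $\Irr(B)$.

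Assume that $G$ is generic. By (C), a linear character of $U$ is a product $\eta=\prod_i\eta_i$ with $\eta_i\in\Irr(X_i/X_i')$. Its \emph{support} is the set of $i$ with $\eta_i\ne1$, and $\eta$ is \emph{non-degenerate} if its support is $I$. In that case $T_\eta=Z$. The group $H$ acts simply transitively on the set $\cN$ of $T$-orbits of non-degenerate characters. We put $\cR=\cN\times\Irr(Z)$, and for $a=(\psi^T,\omega)\in\cR$ we define
$$\Delta_a=\Ind_{ZU}^B\Big(\omega\times\prod_{i\in I}(1-\psi_i)\Big).$$
Alternating sums of this kind go back to \cite{GLL76}.

If $G$ is not generic, then $B=U$, $H=1$ and $|X_i|=2$. Let $\psi_i$ be the non-trivial character of $U/U_i$. We let $\cR$ be a transversal of $\Irr(U/U^*)$ in $\Irr(U/U')$, and for $a\in\cR$ we put $\Delta_a=a\prod_i(1-\psi_i)$.

In both cases $H$ acts freely on $\cR$, and we have an $H$-equivariant map
$$\pi\colon\cC(B)\to\Z^{\cR},\qquad \pi(f)=\big(\langle f,\Delta_a\rangle\big)_{a\in\cR}.$$
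For $f\in\cC(G)$ we write $\pi(f)$ for $\pi(f_B)$.

\begin{prop}\label{prop:pi}
The map $\pi$ is surjective with kernel $\cJ(B)$. For $\phi\in\Irr_{p'}(B)$, the vector $\pi(\phi)$ is, up to sign, the characteristic function of an $H_\phi$-orbit in $\cR$. If all $X_i$ are abelian, then $\cC(B/U')$ is spanned modulo $\cI(B)$ by $|\cR|$ characters.
\end{prop}

\begin{proof}
Each $\Delta_a$ is a virtual character of $B/U'$ which vanishes on every $TU_i$. So $\pi$ vanishes on $\cJ(B)$.

Let $G$ be generic. The elements of $\Irr_{p'}(B)$ are the characters $\phi=\Ind_{T_\eta U}^B(\tau\eta)$, with $\eta$ linear and $\tau\in\Irr(T_\eta)$. We have $\phi_{ZU}=\tau_Z\times\sum_{\eta'\in\eta^T}\eta'$. Let $J$ be the support of $\eta$. The coordinate of $\pi(\phi)$ at $(\psi^T,\omega)$ is then $(-1)^{|J|}$ if $\omega=\tau_Z$ and $\prod_{i\in J}\psi_i\in\eta^T$, and it is $0$ otherwise. Since $H$ is transitive on $\cN$ and $H_\phi$ is the stabiliser of $\eta^T$, these pairs form one $H_\phi$-orbit. In particular, the $|\cR|$ characters with $J=I$ are sent to the standard basis, up to sign.

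If $i\notin J$, then $\Ind_{T_\eta U_i}^B(\tau\eta)$ lies in $\cI(B)$. It is the sum of $\phi$, of characters with support $J\cup\{i\}$, and of an element of $\cC^p(B)$ which is zero if $X_i$ is abelian. By downward induction on $J$, the characters with $J=I$ span $\cC(B)$ modulo $\cJ(B)$. If all $X_i$ are abelian, they span $\cC(B/U')$ modulo $\cI(B)$. The claims follow.

If $G$ is not generic, the same argument applies. Here $\pi(a\prod_{i\in J}\psi_i)$ is $(-1)^{|J|}$ times the basis vector indexed by $a$, and $\eta+\eta\psi_i=\Ind_{U_i}^U\eta$ for every linear $\eta$.
\end{proof}

\begin{prop}\label{prop:res}
The properties {\rm(pRes-Syl)} and {\rm(WIRC-Syl)} hold for $G$, with a bijection that preserves central characters.
\end{prop}

\begin{proof}
By (A) we have $(\Ind_B^G\Delta_a)_B\equiv\Delta_a$. Taking scalar products with $\Delta_a$ gives
\begin{equation}\label{eq:norm}
\sum_{\chi\in\Irr(G)}\langle\chi_B,\Delta_a\rangle^2=\langle\Delta_a,\Delta_a\rangle=\sum_{\phi\in\Irr_{p'}(B)}\langle\phi,\Delta_a\rangle^2.
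\end{equation}
We sum over $a$, and use Proposition \ref{prop:pi} and (B). This yields
$$\sum_{\chi\in\Irr(G)}\|\pi(\chi)\|^2=\sum_{\phi\in\Irr_{p'}(B)}|H_\phi|=\sum_{\chi\in\Irr_{p'}(G)}|H_\chi|.$$

If $p\nmid\chi(1)$, then $\chi_B\notin\cJ(B)$. So $\pi(\chi)$ is a non-zero $H_\chi$-invariant integer vector, and $\|\pi(\chi)\|^2\ge|H_\chi|$. All these inequalities must therefore be equalities. Hence $\pi(\chi)=0$ whenever $p\mid\chi(1)$, which is (pRes-Syl). Moreover, if $p\nmid\chi(1)$, then $\pm\pi(\chi)$ is the characteristic function of an $H_\chi$-orbit.

Let $G$ be generic, and let $\chi\in\Irr_{p'}(G)$ have central character $\omega$. Then $\pi$ matches the $H$-conjugates of $\chi$ bijectively with the $H_\chi$-orbits in $\cN\times\{\omega\}$. The same holds for $\Irr_{p'}(B)$. So we can change the bijection in (B) inside each $H$-orbit to achieve $\pi(\chi^*)=\pm\pi(\chi)$. This is (WIRC-Syl).

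If $G$ is not generic, then every character of odd degree of $G$ or $B$ is sent to a basis vector, up to sign. By \eqref{eq:norm}, each basis vector occurs equally often for the two groups.
\end{proof}

We will mostly prove (pInd-Syl) by counting generators.

\begin{lem}\label{lem:gen}
If $\cC(G)/\cJ(G)$ is generated by at most $|\cR|$ elements, then {\rm(pInd-Syl)} holds for $G$.
\end{lem}

\begin{proof}
By (A) and Propositions \ref{prop:pi} and \ref{prop:res}, $\pi$ induces a surjection $\cC(G)/\cJ(G)\to\Z^\cR$. Under our assumption it is injective. For $f\in\cC^p(B)$ we have $\pi(\Ind_B^Gf)=\pi(f)=0$, so $\Ind_B^Gf\in\cJ(G)$.
\end{proof}

\section{The non-linear characters of $U$ at good primes}\label{sec:good}

Let $\phi\in\Irr(B)$, let $A$ be an abelian normal subgroup of a quotient of $B$ on which $\phi$ is defined, and let $\lambda$ be a constituent of $\phi_A$. Then $\phi$ is induced from $B_\lambda$. So $\phi\in\cI(B)$ as soon as $U_\lambda\le U_i$ for some $i$. We use this remark throughout, much as in the reductions of \cite{HLM11}.

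\subsection{The case of abelian root subgroups}
In this subsection $\bG$ may be any connected reductive group. We assume that $F$ is a Frobenius endomorphism over $\F_q$, and that no $F$-orbit contains two adjacent simple roots. For split groups, compare \cite[Section 5]{Evs13}.

Let $\bU_{(h)}$ be generated by the root subgroups of height at least $h$, and $U_{(h)}=\bU_{(h)}^F$. Then $U_{(2)}=U^*$. We identify $\bU_{(h)}/\bU_{(h+1)}$ with the span $\fu_h$ of the root vectors of height $h$. Commutators induce the Lie bracket $\fu_1\times\fu_{h-1}\to\fu_h$. After fixing a non-trivial character of $\F_q$, we identify the characters of $\fu_h^F$ with the $F$-fixed linear forms on $\fu_h$. We call $x\in\fu_1$ \emph{regular} if all its coordinates $x_\alpha$ are non-zero.

\begin{lem}\label{lem:height}
Let $\phi\in\Irr(B)$ be non-trivial on $U^*$. Let $h\ge2$ be maximal such that $\phi$ is non-trivial on $U_{(h)}$, and let $\xi\ne0$ be a constituent of $\phi$ on $\fu_h^F$. Then $\phi\in\cI(B)$, unless $h\ge3$ and $\xi([x,\fu_{h-1}])=0$ for some regular $x\in\fu_1$.
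\end{lem}

\begin{proof}
Let $h\ge3$. The group $A=U_{(h-1)}/U_{(h+1)}$ is abelian. Let $\lambda$ be a constituent of $\phi_A$ above $\xi$. An element of $U$ fixes $\lambda$ if and only if its image in $\fu_1$ lies in the $F$-stable subspace $\{x\mid\xi([x,\fu_{h-1}])=0\}$. If this subspace contains no regular element, then it lies in a coordinate hyperplane $x_\alpha=0$. Hence $U_\lambda\le U_i$, where $i$ is the orbit of $\alpha$.

Let $h=2$. The roots on which $\xi$ is non-zero form a non-empty set of edges of the Dynkin diagram. Choose a vertex $\alpha$ on exactly one of these edges, and let $\beta$ be the other end. Let $i$ and $j$ be the orbits of $\alpha$ and $\beta$. The group $A=X_iU_{(2)}/U_{(3)}$ is abelian. If $u\in U$ has image $x\in\fu_1$ and fixes a constituent $\lambda$ of $\phi_A$ above $\xi$, then $\xi([x,e_\alpha])=0$. This means that $x_\beta=0$, so $U_\lambda\le U_j$.
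\end{proof}

If $p$ is good and $x$ is regular, then $[x,\fu_{h-1}]=\fu_h$ for all $h\ge2$ \cite[Section 2]{Spr66}. We obtain the following.

\begin{prop}\label{prop:good}
If $p$ is good, then every irreducible character of $B$ which is non-trivial on $U^*$ lies in $\cI(B)$. In particular $\cC^p(B)\subseteq\cI(B)$.
\end{prop}

Let us return to $G$ as in the theorem, with $p$ good and $G\ne\SU_{2n+1}(q)$. Then $\cJ(B)=\cI(B)$. So (pInd-Syl) follows from (A), and (IRC-Syl) follows from Proposition \ref{prop:res}.

\subsection{The case of $\SU_{2n+1}(q)$}
Let $m=2n+1$, $G=\SU_m(q)$ and $\tG=\GU_m(q)$. We use the antidiagonal Hermitian form, so that $U$ consists of upper unitriangular matrices. Put $a'=m+1-a$. For $i<n$, the group $U_i$ is defined by $u_{i,i+1}=0$, or equivalently by $u_{(i+1)',i'}=0$. The group $U_n$ is defined by $u_{n,n+1}=u_{n,n+2}=0$. The centre $Z(X_n)$ corresponds to the position $(n,n+2)$.

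\begin{prop}\label{prop:unitary}
Every $\phi\in\Irr(B)$ which is non-trivial on $U^*$ lies in $\cI(B)$.
\end{prop}

\begin{proof}
Call a set of positions above the diagonal an \emph{ideal} if it is closed under moving up, moving right, and the reflection $(a,b)\mapsto(b',a')$. An ideal $\Omega$ defines a normal subgroup $U(\Omega)$ of $B$. Let $\Omega$ be the largest ideal with $U(\Omega)\le\ker\phi$. We regard positions outside the matrix as belonging to $\Omega$.

A \emph{corner} is a position outside $\Omega$ whose upper and right neighbours are in $\Omega$. It gives a central subgroup of $U/U(\Omega)$ on which every constituent of $\phi_U$ is non-trivial.

Let $j$ be minimal such that $(j,k)\notin\Omega$ for some $k\ge j+2$, and take $k$ maximal. Then $(j,k)$ is a corner, $j<n$ and $k\le j'$.

In the first three cases below we add to $\Omega$ a set $\Lambda$ of positions and their reflections. This gives a larger ideal and a normal subgroup $A$ of $B/U(\Omega)$. The group $A$ is abelian, because a product of two matrices supported on the new positions is supported on $\Omega$. We let $u\in U$ fix a given constituent of $\phi_A$, and test this on the elements of $A$ supported at a single position and its reflection.

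\emph{Case 1: $k\ne n+1$.} More generally, let $(a,b)$ be a corner with $a<n$, $a+2\le b\le a'$ and $b\ne n+1$. Put $c=n$ if $b=n+2$, and $c=b-1$ otherwise. Assume that $(a-1,c)\in\Omega$; this holds for $(a,b)=(j,k)$. We take $\Lambda=\{(a,c),\dots,(a,b)\}$. The position $(a,b-1)$ gives $u_{b-1,b}=0$. If $b\ne n+2$, this defines some $U_i$ with $i<n$. If $b=n+2$, then also $u_{n,n+1}=0$, and the position $(a,n)$ gives $u_{n,n+2}=0$. So $u\in U_n$.

\emph{Case 2: $k=n+1$ and $(j+1,n+2)\in\Omega$.} We take $\Lambda=\{(j,n+1),(j+1,n+1)\}$. The position $(j+1,n+1)$ gives $u_{j,j+1}=0$.

\emph{Case 3: $k=n+1$, $(j+1,n+2)\notin\Omega$ and $j\le n-2$.} Let $(j+1,b)$ be the corner in row $j+1$. If $b\ge n+3$, then Case 1 applies to it. If $b=n+2$, we take
$$\Lambda=\{(j,n),\ (j,n+1),\ (j+1,n+1),\ (j+1,n+2)\}.$$
The position $(j,n)$ gives $u_{n,n+1}=0$, hence $u_{n+1,n+2}=0$. The position $(j+1,n+1)$ then gives $u_{j,j+1}=0$.

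\emph{Case 4: $k=n+1$, $j=n-1$ and $(n,n+2)\notin\Omega$.} Let $K=U_nZ(X_n)$. Its image in $U/U(\Omega)$ is abelian. It is a quotient of $X_1\times\dots\times X_{n-1}\times Y\times Z(X_n)$, where $Y$ corresponds to the corner $(n-1,n+1)$. As $\phi$ is non-trivial on $Y$, conjugation by $X_n/Z(X_n)$ permutes simply transitively the possible restrictions to $X_{n-1}$ of a constituent of $\phi_K$. So $\phi$ lies above a character $\mu\beta$ of $K$, where $\mu$ is trivial on $X_{n-1}$ and $Z(X_n)$, and $1\ne\beta\in\Irr(Z(X_n))$. With $S=T_\mu$ we get $\phi=\Ind_{S_\beta K}^B(\tau\mu\beta)$ for some $\tau\in\Irr(S)$.

The group $S$ contains the matrices
$$\diag(d,\dots,d,c,d,c^{-q},d,\dots,d),\qquad d^{q+1}=1,\quad d^{2n-1}=c^{q-1},$$
with $c$ in position $n$. They act on $Z(X_n)$ by $c^{q+1}$. Every value in $\F_q^\times$ occurs: we may multiply $c$ by any $e$ with $e^{q+1}=1$, and $d^{2n-1}e^2$ runs over all $(q+1)$-st roots of unity. So Lemma \ref{lem:trans} gives $\phi\equiv-\Ind_{SK}^B(\tau\mu)$. All constituents of the latter character fall under Case 2.
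\end{proof}

To treat the characters which are trivial on $U^*$, we use the Weil characters of $\GU_m(q)$ \cite{Ger77, TZ97}. For a character $\nu$ of the group of $(q+1)$-st roots of unity, these are given by
\begin{equation}\label{eq:weil}
\zeta_\nu(g)=\frac{-1}{q+1}\sum_{z^{q+1}=1}\nu(z)(-q)^{\dim\ker(g-z)}.
\end{equation}
They have central character $\nu$ and restrict irreducibly to $\SU_m(q)$.

\begin{lem}\label{lem:GU3}
In $\GU_3(q)$, every irreducible character of $\tB$ which is non-trivial on $Z(U)$ is congruent to $\pm\rho_{\tB}$, for some irreducible character $\rho$ of degree divisible by $p$.
\end{lem}

\begin{proof}
Fix $\theta\in\Irr(U)$ of degree $q$. Its stabiliser in $\tT$ is $T_0=\{\diag(a,b,a)\}$, of order $(q+1)^2$. The characters in question are the $(q+1)^2$ characters $\phi=\Ind_{T_0U}^{\tB}\hat\theta$, where $\hat\theta$ extends $\theta$. They have degree $q^2-q$.

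By \eqref{eq:weil}, $\zeta_\nu$ is non-trivial on $Z(U)$. It has degree $q^2-q$ if $\nu=1$, and $q^2-q+1$ otherwise. So $\zeta_1$ restricts to one such character $\phi_1$. For $\nu\neq1$, the character $\zeta_\nu$ restricts to $\phi_\nu+\lambda_\nu$, with $\lambda_\nu$ linear and trivial on $U$. Then $\rho_\nu=\Ind_{\tB}^{\tG}\lambda_\nu-\zeta_\nu$ is irreducible of degree $q(q^2-q+1)$. By Lemma \ref{lem:basic}(ii), its restriction is congruent to $-\phi_\nu$.

It remains to see that the characters $\phi_\nu\det^j$, for $0\le j\le q$, are distinct. Let $t=\diag(1,b,1)$ with $b\ne1$, and let $1\ne v\in Z(U)$. For each $\phi$ as above we have $\phi(tv)-\phi(t)=-q\hat\theta(t)$. By \eqref{eq:weil}, $\zeta_\nu(tv)-\zeta_\nu(t)=q$ for all $\nu$. So $\phi_\nu(t)$ is non-zero and independent of $\nu$. Hence $\phi_\nu\det^j$ determines $j$, and its central character then determines $\nu$.
\end{proof}

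We can now prove (pInd-Syl) for $G=\SU_m(q)$. Let $\phi\in\Irr(B)$ have degree divisible by $p$. By Proposition \ref{prop:unitary} we may assume that $\phi$ is trivial on $U^*$. It is then non-trivial on $Z(X_n)$.

An element $\diag(t_1,\dots,t_m)$ of $T$ acts on $X_i$ by $t_i/t_{i+1}$ for $i<n$, and on $Z(X_n)$ by $t_n^{q+1}$. These values can be prescribed independently. By Lemma \ref{lem:trans}, we may therefore assume that $\phi$ is trivial on $X_1,\dots,X_{n-1}$. It is then inflated from $B\cap L$, where $L=L_{\{n\}}$.

The character $\phi$ extends to the Borel subgroup of $\widetilde L=\GU_3(q)\times(\F_{q^2}^\times)^{n-1}$. We apply Lemma \ref{lem:GU3} and restrict to $L$. This gives $\rho\in\cC^p(L)$ with $\phi\equiv\pm\rho_B$. By Lemma \ref{lem:basic}, $\Ind_B^G\phi\equiv\pm R_L^G\rho\in\cJ(G)$, as required.

\begin{proof}[Proof of the corollary]
It only remains to show that (IRC-Syl) fails for $G=\SU_m(q)$. Let $\zeta$ be the restriction to $G$ of $\zeta_\nu$ for some $\nu\ne1$. Its degree $(q^m+1)/(q+1)$ is prime to $p$. Suppose that $\zeta_B\equiv\pm\phi$ with $\phi\in\Irr_{p'}(B)$. Since $\zeta$ is $H$-invariant, so is $\phi$, by Proposition \ref{prop:pi}. Hence $\phi_U$ is the sum of all linear characters with a given support.

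Let $u\in U$ be regular unipotent. Let $v\in U$ be regular unipotent in the subgroup $\GU_{2n}(q)$ which fixes the middle basis vector. Neither element lies in any $U_i$, so $\zeta(v)/\zeta(u)=\phi(v)/\phi(u)$. By \eqref{eq:weil} the left hand side is $1-q$. The right hand side is $1$ or $1-q^2$, a contradiction.
\end{proof}

\section{Induction from $B$ to $G$ at bad primes}\label{sec:bad}

From now on $p$ is bad. Then $Z=1$, unless $\bG$ has type $\rE_6$ and $p=2$, or type $\rE_7$ and $p=3$. If $Z=1$, we identify $G$ with the fixed points of the adjoint group, whose centre is connected.

Recall that when the centre is connected, each Lusztig series $\cE(G,s)$ contains exactly one semisimple character $\chi_s$. It occurs with multiplicity $\pm1$ in every Deligne--Lusztig character $R_S^G(\theta)$ belonging to $s$, and the sign depends only on $s$ \cite[Sections 10 and 11]{DL76}. In each of the following cases we verify the hypothesis of Lemma \ref{lem:gen}.

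\subsection{The generic case with $Z=1$}\label{sub:Z1}
Assume that $G$ is generic, $Z=1$ and $G\ne{}^2\rG_2(q)$. The characters $R_S^G(\theta)$ and $R_S^G(1)$ agree on unipotent elements. So they are congruent by Lemma \ref{lem:vanish}. By (D) we get, modulo $\cJ(G)$,
$$\pm\chi_s\equiv R_S^G(\theta)\equiv R_S^G(1)\equiv 1_G.$$
Thus $\cC(G)/\cJ(G)$ is generated by $1_G$.

\subsection{The case of ${}^2\rG_2(q)$}
We use the structure of $G$ given in \cite{War66}. Let $t$ be the involution of $T$. Then $C_G(t)=\langle t\rangle\times\PSL_2(q)$, and all involutions of $G$ are conjugate. The maximal tori of even order are $T\cong C_{q-1}$ and $T_1\cong C_2\times C_{(q+1)/2}$. Their Sylow $2$-subgroups are elementary abelian of order $2$ and $4$.

By the character formula, the values of $R_S^G(\theta)$ on $U$ and on $tC_U(t)$ depend only on $S$ and on the $2$-part $\theta_2$ of $\theta$. Lemma \ref{lem:vanish} gives $R_S^G(\theta)\equiv R_S^G(\theta_2)$.

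Let $\theta_0$ and $\theta_1$ be characters of order $2$ of $T$ and $T_1$. Modulo $\cJ(G)$, the characters $R_T^G(\theta_0)$ and $R_{T_1}^G(\theta_1)$ have the same class $b$, as they belong to the same series. Let $a$ be the class of $1_G$. Then $a$ and $b$ generate $\cC(G)/\cJ(G)$.

For $1\ne u\in C_U(t)$, the value $R_S^G(\theta)(tu)$ is the sum of the values of $\theta$ on the involutions of $S$. So the virtual character
$$f=2\big(R_T^G(1)-R_T^G(\theta_0)\big)-\big(R_{T_1}^G(1)-R_{T_1}^G(\theta_1)\big)$$
vanishes on $U$, and takes the value $2(1+1)-(3+1)=0$ at $tu$. Hence $f_B$ vanishes on all $p$-singular elements. It is therefore an integral combination of the projective indecomposable characters of $B$, which are induced from $T$. So $f\equiv0$. The class of $f$ is $a-b$, and thus $\cC(G)/\cJ(G)$ is cyclic.

\subsection{The cases of $\Sp_{2n}(2)$ and $\rF_4(2)$}
We first consider $L=\Sp_4(2)\cong\mathfrak S_6$. Its Sylow $2$-subgroup is $D_8\times C_2$, and the two groups $U_i$ are its elementary abelian subgroups of order $8$. The non-linear irreducible characters are induced from these. So by Proposition \ref{prop:pi}, the kernel of $\pi$ on $\cC(L)$ is $\cI(L)$.

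The map $\pi$ only depends on the values at elements of order $4$. There the cuspidal unipotent character $\varepsilon$, which is the sign character, agrees with the principal series unipotent character $\chi^{(4,2)}$ of degree $9$. Hence
\begin{equation}\label{eq:S6}
\varepsilon\equiv\chi^{(4,2)}\pmod{\cI(L)}.
\end{equation}

In general, $G$ has a standard Levi subgroup $L$ of this type. Since the Sylow $2$-subgroup of $L$ has abelianisation of order $8$, we have $|\cR|\ge2$.

The unipotent characters generate $\cC(G)/\cJ(G)$. Indeed, suppose that the centraliser of $s$ is a Levi subgroup, with dual $M$. Then the characters in $\cE(G,s)$ have the form $\pm R_M^G(\hat s\lambda)$, with $\hat s$ linear and $\lambda$ unipotent. By Lemma \ref{lem:vanish} they are congruent to $\pm R_M^G(\lambda)$. The only other centralisers are those of type $\rA_2+\widetilde\rA_2$ in $\rF_4$. For these, $\chi_s$ is the only character of odd degree in its series. It is congruent to some $\pm R_S^G(1)$ modulo $\cJ(G)$, as in \S\ref{sub:Z1}.

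By \cite[Theorem 6.8]{Mal07}, $G$ has exactly four non-trivial unipotent characters of odd degree. Three of them, $\rho$, $\rho'$ and $\rho''$, lie in the principal series. The character $\rho$ corresponds to the reflection representation of the Weyl group. The characters $\rho'$ and $\rho''$ correspond to the reflection representations of the quotients obtained by killing the short, respectively the long, simple reflections. The fourth character $\sigma$ occurs once in $R_L^G(\varepsilon)$.

By Lemma \ref{lem:basic}(ii) we have $\Ind_{P_J}^G1\equiv1_G$. Let $J$ be obtained from $I$ by removing one long simple root. Then $\rho$, $\rho'$, $\rho''$ occur in $\Ind_{P_J}^G1$ with multiplicities $1,1,0$. If we remove a short simple root, the multiplicities are $1,0,1$. So $\rho'\equiv\rho''\equiv-\rho$ modulo $\cJ(G)$.

Finally, \eqref{eq:S6} gives $\sigma\equiv R_L^G(\varepsilon)\equiv R_L^G(\chi^{(4,2)})$ modulo $\cJ(G)$. The right hand side is a sum of principal series unipotent characters. Hence $1_G$ and $\rho$ generate $\cC(G)/\cJ(G)$.

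\subsection{The cases of $\rE_6$ and $\rE_7$ with $Z\ne1$}
Let $d=|Z|$. Either $\bG$ has type $\rE_6$, with $p=2$ and $d=3$, or it has type $\rE_7$, with $p=3$ and $d=2$. The group $G$ may be twisted. We put
$$\cK=\cJ(G)+\Ind_B^G\cC(B/U').$$
By the last part of Proposition \ref{prop:pi}, it is enough to show that $\cK=\cC(G)$. We do this in four steps.

\smallskip
\emph{Step 1: $R_L^G\,\cC(L)\subseteq\cK$ for every proper standard Levi subgroup $L$.}

If $p$ is good for $L$, this follows from Proposition \ref{prop:good} and Lemma \ref{lem:basic}(ii). Otherwise $L$ has type $\rD_4$ or $\rD_5$ with $p=2$, or type $\rE_6$ with $p=3$. Then $L=L'\times Z(L)$, and \S\ref{sub:Z1} applies to $L'$. So $\cC(L)$ is spanned by $\cJ(L)$ and by linear characters which are trivial on $L'$. We conclude by Lemma \ref{lem:basic}.

\smallskip
\emph{Step 2: $\cE(G,s)\subseteq\cK$ if $s$ is not regular.}

Let $\chi\in\cE(G,s)$. By (D) we may assume that $\chi$ is semisimple. Its Alvis--Curtis dual is, up to sign, a regular character in the same series. As $s$ is not regular, this has degree divisible by $p$. The dual differs from $\pm\chi$ by characters induced from proper parabolic subgroups as in Step 1. Hence $\chi\in\cK$.

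\smallskip
\emph{Step 3: if $f\in\cC(G)$ and $f_{ZU}$ is $\tT$-invariant, then $f\in\cK$.}

Let $L_0=L_{J_0}$ be the standard Levi subgroup of type $\rD_4$ in $\rE_6$, respectively $\rE_6$ in $\rE_7$. We claim that
\begin{equation}\label{eq:L0}
\cC(\tB)=\cI(\tB)+\cC(\tB\cap\widetilde L_0).
\end{equation}

Let $x\in\fu_1$ be regular. By \cite[Section 2]{Spr66}, we have $[x,\fu_{h-1}]=\fu_h$ for $h\ne p+1$, while for $h=p+1$ the codimension is one. The same holds for $L_0$. So a linear form which kills $[x,\fu_p]$ is supported on the roots of $L_0$.

Let $\phi\in\Irr(\tB)$ be outside $\cI(\tB)$. By Lemma \ref{lem:height}, $\phi$ is trivial on all root subgroups of height at least $p+1$ outside $L_0$. In Bourbaki's numbering, the remaining roots outside $L_0$ are
$$\alpha_1,\ \alpha_1+\alpha_3\ \text{ and }\ \alpha_6,\ \alpha_5+\alpha_6\ \text{ in }\rE_6,\qquad
\alpha_7,\ \alpha_6+\alpha_7,\ \alpha_5+\alpha_6+\alpha_7\ \text{ in }\rE_7.$$
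Suppose that the last root $\gamma$ of one of these chains on which $\phi$ is non-trivial is not simple. Let $\gamma-\beta$ be its predecessor. The root subgroups for the $F$-orbits of $\gamma$ and $\gamma-\beta$ generate an abelian normal subgroup modulo $\ker\phi$. The stabiliser in $U$ of any constituent of $\phi$ on this subgroup lies in $U_i$, where $\beta\in i$. This contradicts $\phi\notin\cI(\tB)$.

So $\phi$ factors through $\tT\ltimes\big((U\cap L_0)\times\prod_{i\notin J_0}X_i\big)$. By (C), Lemma \ref{lem:trans} applies in $\tB$ to each $i\notin J_0$. This proves \eqref{eq:L0}.

Now $f_{ZU}$ is an integral combination of $\tT$-orbit sums of irreducible characters of $ZU$. Each such sum is the restriction of an irreducible character of $\tB$, because $\tT$ is an abelian $p'$-group. So $f$ agrees on $ZU$ with some $\tilde f\in\cC(\tB)$, and $f_B\equiv\tilde f_B$ by Lemma \ref{lem:vanish}. By \eqref{eq:L0} and (A), $f$ is congruent to an element of $R_{L_0}^G\cC(L_0)$. Step 1 gives $f\in\cK$.

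\smallskip
\emph{Step 4: $\cE(G,s)\subseteq\cK$ if $s$ is regular.}

Let $\chi\in\cE(G,s)$. By Step 3 we may assume that $\chi$ is not $\tG$-invariant. Then the centraliser of $s$ in the dual group $\bG^*$ is a maximal torus $\bT^*$ extended by a group $\langle w\rangle$ of order $d$. We compare $\chi$ with a character in a non-regular series.

We use the description of disconnected centralisers in \cite{Bon05}. Up to conjugacy, $\langle w\rangle$ is the subgroup of the Weyl group which permutes the extended simple roots. Let $\bS$ be the identity component of the fixed points of $w$ on $\bT^*$. Then $\bM^*=C_{\bG^*}(\bS)$ is an $F$-stable Levi subgroup which contains $C_{\bG^*}(s)$. It has type $2\rA_2$, respectively $(3\rA_1)''$, and $N_{\bG^*}(\bM^*)/\bM^*$ is a Weyl group of type $\rG_2$, respectively $\rF_4$ \cite{How80}.

Let $\bM\le\bG$ be a dual Levi subgroup and $M=\bM^F$. The centre of $\bM$ has $d$ components, and every proper Levi subgroup of $\bM$ has connected centre. We have $\chi=\pm R_M^G\lambda$ for some $\lambda\in\cE(M,s)$.

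The group $\bG^*$ has a unique class of elements $s_0$ of order $d$ whose centraliser $\bC$ has type $\rD_4T_2.3$, respectively $\rE_6T_1.2$ \cite{Bon05}. This class is $F$-stable. Its $d$ rational classes meet all cosets of the derived subgroup of $\bG^{*F}$. So we can choose $s_0\in\bG^{*F}$ such that $\cE(G,s_0)$ and $\cE(G,s)$ have the same central character.

We show that $s_0$ may be taken in $\bM^*$. The stabiliser in $\bC$ of an $F$-stable pair, consisting of a Borel subgroup of $\bC^\circ$ and a maximal torus $\bT_0$ in it, has the form $\bT_0\langle w_0\rangle$, with $\langle w_0\rangle$ conjugate to $\langle w\rangle$. The construction above, applied to $w_0$, gives a torus $\bS_0$ and an $F$-stable conjugate $\bM_0^*$ of $\bM^*$. We have $C_{\bM_0^*}(s_0)=\bT_0\langle w_0\rangle$.

The element $w_0$ induces the graph automorphism of order $d$ of $\bC^\circ$. So its fixed points in the Weyl group of $\bC^\circ$ form a Weyl group of type $\rG_2$, respectively $\rF_4$, which acts faithfully on $\bS_0$. This group therefore maps onto $N_{\bG^*}(\bM_0^*)/\bM_0^*$. By the Lang--Steinberg theorem in $\bC^\circ$, every $F$-stable conjugate of $\bM_0^*$ is $\bG^{*F}$-conjugate to ${}^g\bM_0^*$ for some $g\in\bC^\circ$.

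Thus we may assume that $s_0\in\bM^*$, and that its centraliser in $\bM^*$ is a torus extended by a group of order $d$. Each of $\cE(M,s)$ and $\cE(M,s_0)$ then consists of $d$ characters, one in each of the $d$ Gelfand--Graev characters of $M$. Let $\lambda_0\in\cE(M,s_0)$ lie in the same Gelfand--Graev character as $\lambda$, and put $g=\lambda-\lambda_0$.

We claim that $g$ is $\widetilde M$-invariant on unipotent elements. Let $T_MU_M$ be a Borel subgroup of $M$, let $t$ lie in the corresponding torus of $\widetilde M$, and consider $g-g^t$ on $U_M$.

A non-regular unipotent element $u$ lies in a proper Levi subgroup of $\bM$, as $\bM$ has type $\rA$. Hence $Z(\bM)\le C_\bM(u)^\circ$, and the $M$-class of $u$ is $\widetilde M$-stable. So $g-g^t$ vanishes at $u$. If $u\in U_M$ is regular, then its $U_M$-class is the whole coset $uU_M'$. Therefore $g-g^t$ is a combination of linear characters of $U_M$.

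The non-degenerate linear characters do not occur in $g$, by the choice of $\lambda_0$. The $T_M$-orbits of the other linear characters are $t$-stable, since proper Levi subgroups of $\bM$ have connected centre. So $g=g^t$ on $U_M$, as claimed.

The characters $\lambda$ and $\lambda_0$ have the same central character on $Z$. By the character formula, the restriction of $R_M^Gg$ to $ZU$ is therefore $\tT$-invariant. Step 3 gives $R_M^Gg\in\cK$. Moreover $R_M^G\lambda_0$ is a combination of characters in $\cE(G,s_0)$, so it lies in $\cK$ by Step 2. Hence $\chi\in\cK$, and $\cK=\cC(G)$.

\medskip
We have now proved (pInd-Syl) in all cases. Let $Z_0\le Z$. Taking $Z_0$-fixed points maps $\cI(G)$ to $\cI(G/Z_0)$ and $\cC^p(G)$ to $\cC^p(G/Z_0)$, and similarly for $B$. This operation commutes with induction and restriction. The bijection in Proposition \ref{prop:res} preserves central characters. So the three properties pass to $G/Z_0$, and we arrive at the result announced in Section \ref{sec:intro}.

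\begin{theo}
Let $G=\bG^F$, with $\bG$ simple and simply connected in characteristic $p$, be different from ${}^2\rB_2(2)$, $\rG_2(2)$, ${}^2\rG_2(3)$, $\rG_2(3)$ and ${}^2\rF_4(2)$. Then {\rm(pRes-Syl)}, {\rm(pInd-Syl)} and {\rm(WIRC-Syl)} hold at the prime $p$ for $G$ and for all its quotients by central subgroups.
\end{theo}

\end{document}
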